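\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rd}{rd}

\title[Polynomials of small discriminant]{Torsion parameters and integer polynomials of small discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every degree $n$, a monic separable integer polynomial with root discriminant $O(n^{1/3})$, improving the bound $O(n^{1/2})$ which Simon obtained from products of cyclotomic polynomials. The construction uses the parameters at which a section of an elliptic surface becomes torsion. It also gives rational maps over $\bQ$ with good reduction at every prime whose measures of maximal entropy have dimension arbitrarily close to $2$.
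\end{abstract}

\maketitle

\section{Introduction}

Simon \cite{Simon}, continuing a search for polynomials of small discriminant which goes back to Scholz \cite{Scholz}, found a family whose \emph{root discriminant} $\rd(F)=\abs{\disc F}^{1/\deg F}$ grows much more slowly than the degree. Writing $\Phi_m$ for the $m$th cyclotomic polynomial, his result includes the following:

\begin{thm*}[Simon 1999]
The polynomials $F=\Phi_{k+1}\Phi_{k+2}\cdots\Phi_{2k}$, $k\geq 1$, are separable and satisfy $\rd(F)=O\big((\deg F)^{1/2}\big)$.
\end{thm*}

For comparison, $t^n-1$ has root discriminant $n$, and the best individual cyclotomic polynomials of degree $n$, which were used by Scholz, have root discriminant of order $n\log\log n/\log n$. Let
\[
 \delta(n)=\min\{\rd(F) : F\in\bZ[t]\text{ monic and separable of degree }n\}.
\]
The corresponding minimum for number fields is bounded along a sequence of degrees, because infinite class field towers exist; see Odlyzko's survey \cite{Odlyzko}. The towers do not supply power bases, however, and so give no such bound for polynomials. An account of the polynomial problem is given by Roberts \cite{Roberts}. To our knowledge the exponent $1/2$ has not been improved, which leaves the following question:

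\begin{question}\label{question}
How fast does $\delta(n)$ grow? In particular, do products of cyclotomic polynomials give the true order of magnitude?
\end{question}

Our main theorem answers the second part in the negative, with a power saving in every degree.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that $\delta(n)\leq Cn^{1/3}$ for all $n\geq 1$. That is, for every $n$ there is a monic polynomial $F\in\bZ[t]$ of degree $n$ with
\[
 0<\abs{\disc F}\leq C^n n^{n/3}.
\]
\end{thm}

\begin{rmk}
Like Simon's polynomials, ours are reducible. We prove no lower bound, and Theorem \ref{thm:main} does not decide whether $\delta(n)$ tends to infinity.
\end{rmk}

The same estimates have a consequence in arithmetic dynamics. A rational map $f\in\bC(t)$ of degree $d\geq 2$ has a measure of maximal entropy $\mu_f$ \cite{FLM,Lyubich}. Its Lyapunov exponent satisfies $L(f)\geq\frac12\log d$ by Ruelle's inequality \cite{Ruelle}, and its Hausdorff dimension is $(\log d)/L(f)$ by a theorem of Ma\~n\'e \cite{Mane}. This dimension is at most $1$ for polynomials, and Zdunik \cite{Zdunik} showed that it equals $2$ only for Latt\`es maps. We show that maps over $\bQ$ with no bad primes attain Ruelle's bound up to an additive constant.

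\begin{thm}\label{thm:lyapunov}
There is an absolute constant $C$ such that, for infinitely many $d$, there is a rational map $f\in\bQ(t)$ of degree $d$ with good reduction at every prime and
\[
 L(f)\leq \tfrac12\log d+C.
\]
In particular, $\dim\mu_f\geq 2-O(1/\log d)$ for these maps.
\end{thm}

To prove Theorem \ref{thm:main} we replace the roots of unity of order $m$ by the parameters $t$ for which the point $(0,0)$ has order $m$ on the curve
\[
 y^2+ty=x^3+x.
\]
Informally, the root discriminant is governed in both cases by the spacing of the roots, which is about $1/m$. Roots of unity lie on a circle, which has room for about $m$ points at this spacing. Torsion parameters spread over the plane (see DeMarco and Mavraki \cite{DM}), and there are about $m^2$ of them. We then follow Simon in multiplying together the polynomials with $m$ in a dyadic interval $(X,2X]$, so that all the resultants are $\pm1$. The root discriminant is still $O(X)$, but the degree is now of order $X^3$ instead of $X^2$.

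Two properties of the family make this argument work. The marked point is nonsingular on every fiber in every characteristic, which controls the finite primes (Lemmas \ref{lemma:basic} and \ref{lemma:resultant}). Moreover, the $m$th multiple of the point moves with speed $O(m)$ as $t$ varies (Proposition \ref{prop:speed}). This is a form of the linearity of Betti coordinates, which underlies the work of Corvaja, Demeio, Masser and Zannier \cite{CDMZ} and of Ulmer and Urz\'ua \cite{UU}. We also use their finiteness theorem for tangencies to exclude multiple roots.

\section{Background and Notation}

\subsection{Discriminants and Mahler measure}
The letter $C$ denotes a positive absolute constant, which may change from one occurrence to the next. For monic $F$ we write $\Res(F,G)=\prod_{F(\tau)=0}G(\tau)$, with roots counted with multiplicity. If $G$ is also monic, then
\begin{equation}\label{eqn:disc-product}
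 \disc(FG)=\disc(F)\disc(G)\Res(F,G)^2.
\end{equation}
Let $\norm{F}$ be the sum of the absolute values of the coefficients of $F$, and let $M(F)$ be its Mahler measure. Recall that $M$ is multiplicative, that $M(F)\geq1$ for nonzero $F\in\bZ[t]$, and that
\begin{equation}\label{eqn:mahler}
 M(F)\leq\norm{F},\qquad \abs{F(a)}\leq(1+\abs{a})^{\deg F}M(F)\quad(a\in\bC).
\end{equation}

\subsection{The elliptic family}
Let $E_t$ be the cubic $y^2+ty=x^3+x$, with origin $O=[0:1:0]$ and marked point $P=(0,0)$. Its invariants are
\[
 c_4=-48,\qquad \Delta(t)=-(27t^4+64),
\]
so its $j$-invariant is not constant. Put
\[
 U=\{t\in\bC:\Delta(t)\neq0\},\qquad \cE=\{(t,Q)\in U\times\bP^2(\bC):Q\in E_t\}.
\]
Let $\omega=dx/(2y+t)$ be the invariant differential on the fibers, and let $\xi=-x/y$. Then $(t,\xi)$ are holomorphic coordinates near the zero section, and
\begin{equation}\label{eqn:expansions}
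 \xi^2x=1+O(\xi),\qquad \omega=(1+O(\xi))\,d\xi,\qquad \xi(kQ)=k\,\xi(Q)+O(\xi(Q)^2);
\end{equation}
see \cite[Ch. IV]{AEC}.

Let $W_m\in\bZ[t]$ be the value at $P$ of the $m$th division polynomial of $E_t$. The first values are
\begin{gather*}
 W_1=1,\qquad W_2=t,\qquad W_3=-1,\qquad W_4=-t(t^4+2),\\
 W_5=-(t^8+2t^4-1),\qquad W_6=t(2t^8+6t^4+3).
\end{gather*}
We use the standard properties of division polynomials (see \cite[Ex. 3.7]{AEC} and \cite{Ward}). For $\tau\in U$ we have $W_m(\tau)=0$ if and only if $mP=O$ on $E_\tau$. The polynomial $W_2=t$ divides $W_m$ for even $m$, and
\begin{align}
 x(mP)&=-W_{m-1}W_{m+1}/W_m^2,\label{eqn:x}\\
 W_{2k+1}&=W_{k+2}W_k^3-W_{k-1}W_{k+1}^3,\label{eqn:odd}\\
 W_2W_{2k}&=W_k\big(W_{k+2}W_{k-1}^2-W_{k-2}W_{k+1}^2\big),\label{eqn:even}\\
 W_{k+2}W_{k-2}&=t^2W_{k+1}W_{k-1}+W_k^2.\label{eqn:somos}
\end{align}

\begin{lemma}\label{lemma:basic}
Let $m\geq1$.
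\begin{enumerate}
 \item $W_m$ and $W_{m+1}$ generate the unit ideal of $\bZ[t]$.
 \item If $m$ is odd, then $W_m(0)=\pm1$.
 \item If $3\nmid m$, then $W_m$ has degree $(m^2-1)/3$ and leading coefficient $\pm1$. If $3\mid m$, then $\deg W_m\leq(m^2-9)/3$.
 \item $\norm{W_m}\leq 2^{m^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is clear for $m\leq3$, since $W_1$ and $W_3$ are units. If $m\geq4$ and a maximal ideal contains $W_m$ and $W_{m+1}$, then it contains $W_{m-1}$, by \eqref{eqn:somos} with $k=m-1$. The claim follows by induction.

(2) Set $t=0$ in (1) and use $W_{m+1}(0)=0$.

(3) On the curve $y^2+a_3y=x^3+a_4x$, the value of the $m$th division polynomial at $(0,0)$ is an integer combination of monomials $a_3^ia_4^j$ with $3i+4j=m^2-1$. If $3\mid m$ this forces $j\geq2$, which gives the second assertion.

If $3\nmid m$, then $\deg W_m\leq(m^2-1)/3$, and the coefficient of $t^{(m^2-1)/3}$ is the value $w_m$ of the division polynomial at $(0,0)$ on $y^2+y=x^3$. This point has order $3$, so $w_k=0$ whenever $3\mid k$. Also $w_1=w_2=1$ and $w_4=-1$. The $w_k$ satisfy \eqref{eqn:odd} and \eqref{eqn:even}. When the index on the left of either identity is prime to $3$, exactly one of the two products on the right has all its indices prime to $3$. Hence $w_m=\pm1$ by induction.

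(4) The case $m=1$ is clear. We prove $\norm{W_m}\leq2^{m^2-3}$ for $m\geq2$, which holds for $m\leq6$ by inspection. For $m\geq7$, all indices on the right of the relevant identity \eqref{eqn:odd} or \eqref{eqn:even} lie between $2$ and $m-1$. Each of the two products has four factors, and the squares of their indices sum to $m^2+3$ in \eqref{eqn:odd} and to $m^2+6$ in \eqref{eqn:even}. Multiplication by $W_2=t$ preserves the norm, so by induction $\norm{W_m}\leq2\cdot2^{m^2+6-12}\leq2^{m^2-3}$.
\end{proof}

\subsection{Torsion parameters}
Suppose that $3\nmid m$. The roots of $W_m$ are then algebraic integers. The roots of $\Delta$ are not, so every root of $W_m$ lies in $U$. In particular, for each prime $\ell\geq5$ there is a fiber on which $P$ has order $\ell$, and so the section $P$ has infinite order.

For $m\geq5$ prime to $6$, define
\[
 \Psi_m(t)=\prod_\tau(t-\tau),\qquad d_m=\deg\Psi_m,
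\]
where $\tau$ runs over the distinct points of $U$ for which $P$ has exact order $m$ on $E_\tau$. These points form a Galois-stable set of roots of $W_m$. Thus $\Psi_m$ is a monic separable divisor of $W_m$ in $\bZ[t]$, and Lemma \ref{lemma:basic} gives
\begin{equation}\label{eqn:psi}
 \Psi_m(0)=\pm1,\qquad M(\Psi_m)\leq2^{m^2}.
\end{equation}
To estimate $d_m$ we need the following result.

\begin{thm*}[Corvaja, Demeio, Masser, Zannier \cite{CDMZ}; Ulmer, Urz\'ua \cite{UU}]
Let $P$ be a section of infinite order of a non-isotrivial elliptic scheme over a smooth complex algebraic curve. There are only finitely many points of the curve above which some multiple $mP$, $m\geq1$, meets the zero section with multiplicity at least $2$.
\end{thm*}

\begin{lemma}\label{lemma:degree}
There is an $m_0\geq5$ such that, for all $m\geq m_0$ prime to $6$, every root of $\Psi_m$ is a simple root of $W_m$, and
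\[
 \frac{m^2}{5}\leq d_m\leq\frac{m^2-1}{3}.
\]
Equality holds on the right if $m$ is prime.
\end{lemma}
\begin{proof}
At a root $\tau$ of $W_m$ we have $W_{m\pm1}(\tau)\neq0$ by Lemma \ref{lemma:basic}(1). By \eqref{eqn:expansions} and \eqref{eqn:x}, the multiplicity of $\tau$ is therefore the order of vanishing of $\xi(mP)$, which is the intersection multiplicity of $mP$ with the zero section. Choose $m_0$ larger than the order of $P$ at each of the finitely many points given by the theorem above. The first assertion follows.

Any root of $W_m$ which is not a root of $\Psi_m$ is a root of $W_{m/p}$ for some prime $p\mid m$. It has the same multiplicity there, by the last formula in \eqref{eqn:expansions}. Since $\sum_{p\geq5}p^{-2}<1/4$, we obtain
\[
 d_m\geq\frac{m^2-1}{3}-\sum_{p\mid m}\frac{m^2}{3p^2}\geq\frac{m^2}{4}-\frac13\geq\frac{m^2}{5}.
\]
The upper bound holds because $\Psi_m\mid W_m$. If $m$ is prime there are no other roots, as $W_1=1$.
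\end{proof}

\section{The speed of the multiples of a section}

We measure how close a parameter $t\in U$ is to the singular fibers by
\[
 H(t)=\frac{91\max(1,\abs{t})^5}{\abs{\Delta(t)}}.
\]
Since $\abs{\Delta(t)}\leq91\max(1,\abs{t})^4$, we have $H(t)\geq\max(1,\abs{t},1/\abs{\Delta(t)})$. If $F\in\bC[t]$ is monic with all its roots in $U$, then
\begin{equation}\label{eqn:H-product}
 \prod_{F(\tau)=0}H(\tau)=\frac{91^{\deg F}M(F)^5}{\abs{\Res(F,\Delta)}}.
\end{equation}

\begin{lemma}\label{lemma:growth}
Let $g$ be a continuous semialgebraic complex-valued function on a closed semialgebraic subset of $\cE$. There is a constant $c$, depending on $g$, such that $\abs{g(t,Q)}\leq cH(t)^c$.
\end{lemma}
\begin{proof}
Identify $\bP^2(\bC)$ with the compact real algebraic set of Hermitian projections of rank one in $\bC^3$. The map $(t,Q)\mapsto(t,1/\Delta(t),Q)$ is then a semialgebraic homeomorphism from $\cE$ onto a closed subset of some $\bR^N$, and the image of $(t,Q)$ has norm at most $CH(t)$. A continuous semialgebraic function on a closed semialgebraic subset of $\bR^N$ is bounded by a polynomial in the norm \cite[Prop. 2.6.2]{BCR}.
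\end{proof}

We next extend $\omega$ to a form on the total space. Give $U\times\bP^2(\bC)$ the product of the Euclidean and Fubini--Study Hermitian metrics. For a tangent vector $w$ to $\cE$ at $(t,Q)$, let $\eta(w)$ be the value of $\omega$ on the orthogonal projection of $w$ to the tangent line of the fiber $E_t$. Then $\eta$ is a continuous semialgebraic form of type $(1,0)$ which restricts to $\omega$ on each fiber. The forms $\eta$ and $dt$ are a basis of the complex cotangent space at every point of $\cE$.

The zero section $U\times\{O\}$ is orthogonal to the fibers, so $\eta$ vanishes on its tangent vectors. Together with \eqref{eqn:expansions}, this shows that
\begin{equation}\label{eqn:eta-zero}
 \eta=d\xi\quad\text{at every point of the zero section.}
\end{equation}
For $m\geq0$, define $v_m:U\to\bC$ by pulling back along the section $mP$:
\[
 (mP)^*\eta=v_m(t)\,dt.
\]

\begin{prop}\label{prop:speed}
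For all $m\geq0$ and $t\in U$, we have $\abs{v_m(t)}\leq C\,m\,H(t)^C$.
\end{prop}
\begin{proof}
Let $T:\cE\to\cE$ be translation by $P$. It is an algebraic automorphism which preserves $\omega$ on each fiber. Hence $T^*\eta-\eta$ vanishes on the kernel of $dt$, and
\[
 T^*\eta-\eta=\kappa\,dt
\]
for a continuous semialgebraic function $\kappa$ on $\cE$. Pulling this identity back along $mP$ gives
\[
 v_{m+1}(t)-v_m(t)=\kappa(t,mP).
\]
Since $v_0=0$, the result follows from Lemma \ref{lemma:growth} applied to the single function $\kappa$.
\end{proof}

At a torsion parameter, $v_m$ is given by an algebraic formula.

\begin{lemma}\label{lemma:derivative}
If $\tau\in U$ is a root of $W_m$, then
\[
 W_m'(\tau)^2=-W_{m-1}(\tau)\,W_{m+1}(\tau)\,v_m(\tau)^2.
\]
\end{lemma}
\begin{proof}
By \eqref{eqn:eta-zero}, $v_m(\tau)$ is the derivative at $\tau$ of $t\mapsto\xi(mP)$. By \eqref{eqn:expansions} and \eqref{eqn:x}, for $t$ near $\tau$ we have
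\[
 W_m^2\cdot(1+O(t-\tau))=-W_{m-1}W_{m+1}\,\xi(mP)^2.
\]
Divide by $(t-\tau)^2$ and let $t\to\tau$.
\end{proof}

\section{Applications to discriminants and Lyapunov exponents}

In view of \eqref{eqn:disc-product}, Theorem \ref{thm:main} requires control of the discriminant of each $\Psi_m$ and of the resultant of each pair. We treat these in turn.

\subsection{Upper bound on the discriminant of $\Psi_m$}

\begin{prop}\label{prop:disc}
For all $m\geq m_0$ prime to $6$, we have $\rd(\Psi_m)\leq Cm$.
\end{prop}
\begin{proof}
All products in this proof are over the roots $\tau$ of $\Psi_m$. Write $W_m=\Psi_mG$ with $G\in\bZ[t]$. By Lemma \ref{lemma:degree}, the integer $\Res(\Psi_m,G)$ is nonzero, so
\[
 \abs{\disc\Psi_m}\leq\abs{\disc\Psi_m}\cdot\abs{\Res(\Psi_m,G)}=\prod_\tau\abs{W_m'(\tau)}.
\]
By Lemma \ref{lemma:basic}(1), the numbers $W_{m\pm1}(\tau)$ are algebraic units, and hence $\abs{\Res(\Psi_m,W_{m\pm1})}=1$. Lemma \ref{lemma:derivative} and Proposition \ref{prop:speed} now give
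\[
 \prod_\tau\abs{W_m'(\tau)}=\prod_\tau\abs{v_m(\tau)}\leq(Cm)^{d_m}\Big(\prod_\tau H(\tau)\Big)^C.
\]
Finally, $\Res(\Psi_m,\Delta)$ is a nonzero integer. It follows from \eqref{eqn:H-product}, \eqref{eqn:psi} and the inequality $m^2\leq5d_m$ that
\[
 \prod_\tau H(\tau)\leq91^{d_m}\,2^{5m^2}\leq\big(91\cdot2^{25}\big)^{d_m}.\qedhere
\]
\end{proof}

\subsection{Resultants of the polynomials $\Psi_m$}

The next lemma is the analogue of a classical property of cyclotomic polynomials.

\begin{lemma}\label{lemma:resultant}
Let $m,m'\geq5$ be distinct and prime to $6$. If a prime $p$ divides $\Res(\Psi_m,\Psi_{m'})$, then $m/m'=p^k$ for some $k\in\bZ$.
\end{lemma}
\begin{proof}
Let $K$ be a splitting field of $\Psi_m\Psi_{m'}$, and let $\mathfrak p$ be a prime of $K$ above $p$. There are roots $\tau$ of $\Psi_m$ and $\tau'$ of $\Psi_{m'}$ with $\tau\equiv\tau'\pmod{\mathfrak p}$. Both are units by \eqref{eqn:psi}. The equations of $E_\tau$ and $E_{\tau'}$ are therefore minimal at $\mathfrak p$, since $c_4$ is a $\mathfrak p$-unit if $p\geq5$ and $\Delta$ is a $\mathfrak p$-unit if $p\leq3$.

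The two equations reduce to the same cubic $\widetilde E$, which may be singular. The point $P$ reduces to a nonsingular point $\widetilde P$, because the partial derivative of $y^2+ty-x^3-x$ with respect to $x$ equals $-1$ there. On points with nonsingular reduction, the reduction map is a homomorphism to the smooth locus of $\widetilde E$, and its kernel has no nontrivial torsion of order prime to $p$ \cite[Props. VII.2.1 and VII.3.1(a)]{AEC}. Thus each of $m$ and $m'$ is the order of $\widetilde P$ multiplied by a power of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Orders $m$ in a dyadic interval will supply almost all of the degree. We reach $n$ exactly by adding some prime orders and then a bounded number of linear factors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By enlarging $C$, we may assume that $n$ is large. Put $X=25n^{1/3}$ and
\[
 \cA=\{m\in\bZ: X<m\leq2X,\ m\equiv385\ (\mathrm{mod}\ 2310)\}.
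\]
Every $m\in\cA$ is at least $m_0$, prime to $6$, and divisible by $5\cdot7\cdot11$. By Lemma \ref{lemma:degree},
\[
 \sum_{m\in\cA}d_m\geq\Big(\frac{X}{2310}-1\Big)\frac{X^2}{5}>n.
\]
Let $\cA'$ be a maximal subset of $\cA$ for which $r=n-\sum_{m\in\cA'}d_m$ is nonnegative. Then $r<(4X^2-1)/3$.

By Lemma \ref{lemma:degree} and the prime number theorem, we can fix a prime $\ell_0\geq m_0$, independent of $n$, such that $d_{\ell'}\leq2d_\ell$ for any consecutive primes $\ell'>\ell\geq\ell_0$. If $r\geq d_{\ell_0}$, subtract $d_\ell$ from $r$, where $\ell\geq\ell_0$ is the largest prime with $d_\ell\leq r$. The remainder is less than $d_{\ell'}-d_\ell\leq d_\ell$. Repeating this step produces a strictly decreasing sequence of primes, all less than $2X$, and ends with a remainder $s<d_{\ell_0}$. Let $\cB$ consist of $\cA'$ and these primes, and put
\[
 G=\prod_{m\in\cB}\Psi_m,\qquad\text{so that}\quad\deg G=n-s.
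\]

No ratio of two distinct elements of $\cB$ has the form $p^k$ with $p$ prime and $k\in\bZ$. This is clear for two distinct primes. The ratio of two elements of $\cA'$ lies strictly between $1/2$ and $2$. An element of $\cA'$ divided by a prime still has at least two distinct prime factors in its numerator. By Lemma \ref{lemma:resultant}, the factors $\Psi_m$ of $G$ therefore have pairwise resultants $\pm1$. Then \eqref{eqn:disc-product} and Proposition \ref{prop:disc} give
\[
 0<\abs{\disc G}=\prod_{m\in\cB}\abs{\disc\Psi_m}\leq(CX)^n.
\]

Now set
\[
 F(t)=G(t)\prod_{j=1}^{s}(t-2j),
\]
which is monic of degree $n$. Since $G(0)=\pm1$, each $G(2j)$ is odd, so $F$ is separable. By \eqref{eqn:psi} and Lemma \ref{lemma:degree} we have $M(G)\leq32^n$, and hence $\abs{G(2j)}\leq(32(1+2j))^n$ by \eqref{eqn:mahler}. As $s$ is bounded independently of $n$, another application of \eqref{eqn:disc-product} yields
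\[
 \abs{\disc F}\leq C^n\abs{\disc G}\leq\big(Cn^{1/3}\big)^n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lyapunov}}

We recall that the measure $\mu=\mu_f$ of a rational map $f$ of degree $d\geq 2$ is $f$-invariant and satisfies
\begin{equation}\label{eqn:balanced}
 \int\varphi\,d\mu=\frac1d\int\sum_{f(\tau)=a}\varphi(\tau)\,d\mu(a)
\end{equation}
for integrable $\varphi$, where preimages are counted with multiplicity. It has continuous local potentials, so $\log^+\abs{t}$ and $\log\abs{f'(t)}$ are integrable. The exponent $L(f)$ is the $\mu$-integral of the logarithm of the spherical derivative $\abs{f'(t)}(1+\abs{t}^2)/(1+\abs{f(t)}^2)$. By invariance, $L(f)=\int\log\abs{f'}\,d\mu$.

\begin{proof}[Proof of Theorem \ref{thm:lyapunov}]
Let $m\geq4$ be prime to $3$, and put
\[
 A=W_m^2,\qquad B=-W_{m-1}W_{m+1},\qquad f=\frac AB=\frac1{x(mP)}.
\]
By Lemma \ref{lemma:basic}, $A$ is monic of degree $d=2(m^2-1)/3$, and
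\[
 \deg B\leq d-2,\qquad \Res(A,B)=\pm1,\qquad \norm{A}+\norm{B}\leq C^d.
\]
Thus $f$ has degree $d$ and good reduction at every prime.

Let $D(a)=\disc(A-aB)$, a polynomial in $a$ of degree at most $2d$. At a root of $A-aB$ we have $(A-aB)'=Bf'$. Since $\Res(A-aB,B)=\Res(A,B)=\pm1$, it follows that
\begin{equation}\label{eqn:D}
 \abs{D(a)}=\prod_{f(\tau)=a}\abs{f'(\tau)}\qquad(a\in\bC).
\end{equation}

We first bound $M(D)$. On the closed subset $\{\abs{x}=1\}$ of $\cE$, write $dx=g_1\eta+g_2\,dt$ with $g_1,g_2$ continuous and semialgebraic. Pull this back along $mP$ and apply Lemma \ref{lemma:growth} and Proposition \ref{prop:speed}. We find that
\[
 \abs{f'(t)}\leq C\,m\,H(t)^C\qquad\text{whenever }t\in U\text{ and }\abs{f(t)}=1.
\]
The polynomial $R(a)=\Res(A-aB,\Delta)$ has integer coefficients, and it is nonzero because $A$ and $B$ have no common root. For $\abs{a}=1$ with $R(a)\neq0$, equations \eqref{eqn:H-product} and \eqref{eqn:D} give
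\[
 \log\abs{D(a)}\leq d\log(Cm)-C\log\abs{R(a)}.
\]
Integrating over the unit circle and using $M(R)\geq1$, we obtain $M(D)\leq(Cm)^d$.

Next let $J=\int\log^+\abs{a}\,d\mu(a)$. By \eqref{eqn:balanced} and \eqref{eqn:mahler},
\[
 J=\frac1d\int\log M(A-aB)\,d\mu(a)\leq\frac{\log(\norm{A}+\norm{B})+J}{d},
\]
so $J\leq C$. Combining \eqref{eqn:balanced}, \eqref{eqn:D} and \eqref{eqn:mahler}, we conclude that
\[
 L(f)=\frac1d\int\log\abs{D(a)}\,d\mu(a)\leq\frac1d\log M(D)+2\log2+2J\leq\log m+C.
\]
Since $m^2\leq2d$, this is the required bound. The statement on dimension follows from the formula $\dim\mu_f=(\log d)/L(f)$.
\end{proof}

\end{document}
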